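\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=false]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Non-uniqueness with a H\"older first order divergence term]{Non-uniqueness in elliptic and parabolic equations\\ with a H\"older continuous\\ first order divergence term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the uniqueness of the weak solutions of the problem
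\begin{equation}\tag{E}
\begin{cases}
\lambda u-\dive(A(x)\nabla u)=-\dive\phi(u)+f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and of its parabolic counterpart. Here $\lambda>0$, $\Omega\subset\R^N$ is bounded, $A$ is a bounded measurable coercive matrix, and $\phi:\R\to\R^N$ is continuous. The model example is $\phi(s)=|s|^\gamma e_N$ with $0<\gamma\le1$.

Uniqueness is known when $\phi$ is H\"older continuous of exponent $1/2$, and for every continuous $\phi$ when $A$ is constant. We prove that it fails for general $A$ below the exponent $1/2$. For every $N\ge2$, every $\Omega$ and every $\gamma<1/2$, we construct a symmetric matrix $A(x)$ and continuous data for which the elliptic and the parabolic model problems have uncountably many bounded weak solutions.

The proof transfers to higher dimension a phenomenon found by Giachetti, Mart\'inez-Aparicio, Murat and Petitta for a singular one-dimensional equation, in which the boundary conditions do not determine the flux. In our example the undetermined quantity is the flux through a von Koch curve on which the solutions vanish.
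\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf Setting of the problem}

Let $\Omega$ be a non-empty bounded open subset of $\R^N$ and let $\lambda>0$. This paper is about the uniqueness of the solution of the elliptic problem
\begin{equation}\label{E}
\begin{cases}
\lambda u-\dive(A(x)\nabla u)=-\dive\phi(u)+f(x)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and of the parabolic problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu-\dive(A(x)\nabla u)=-\dive\phi(u)+f(x)&\text{in }(0,+\infty)\times\Omega,\\
u=0&\text{on }(0,+\infty)\times\partial\Omega,\\
u(0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
The data satisfy $f,u_0\in L^2(\Omega)$ and
\begin{gather}
A\in L^\infty(\Omega)^{N\times N},\qquad\exists\,\alpha>0:\ A(x)\zeta\cdot\zeta\ge\alpha|\zeta|^2\quad\forall\zeta\in\R^N,\ \text{a.e. }x\in\Omega,\label{hA}\\
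\phi\in C^0(\R;\R^N),\qquad|\phi(s)|\le C(1+|s|).\label{hphi}
\end{gather}
The model case is
\begin{equation}\label{model}
\phi(s)=\varphi(s)e_N,\qquad\text{with }\varphi(s)=|s|^\gamma\ \text{ or }\ \varphi(s)=|s|^{\gamma-1}s,\qquad0<\gamma\le1.
\end{equation}

\medskip
\noindent{\bf Definition of a weak solution}

For $u\in H^1_0(\Omega)$ we set $Lu=-\dive(A\nabla u-\phi(u))\in H^{-1}(\Omega)$.

\begin{defin}\label{def}
A {\it weak solution} of \eqref{E} is a function $u\in H^1_0(\Omega)$ such that $\lambda u+Lu=f$. A {\it weak solution} of \eqref{P} is a function $u$ such that $u\in L^2(0,T;H^1_0(\Omega))$ and $\partial_tu\in L^2(0,T;H^{-1}(\Omega))$ for every $T>0$, $\partial_tu+Lu=f$, and $u(0)=u_0$.\qed
\end{defin}

\medskip
\noindent{\bf What is known, and some references}

The existence of a solution requires no regularity of $\phi$ beyond continuity, because $\int_\Omega\phi(u)\cdot\nabla u=0$. In the framework of renormalized solutions it does not even require a growth condition, see \cite{BGDM,BMR}. Two methods are available for uniqueness.

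The first one uses a truncation of the difference of two solutions as test function. It allows measurable matrices $A$, but it needs $\phi$ to be H\"older continuous of exponent $1/2$, or to have a modulus of continuity $\omega$ with $\int_0ds/\omega(s)^2=+\infty$; see \cite{Ar,CM,BGM,Ot}. The uniqueness results for renormalized solutions in \cite{BMR,BG,DFG} are of this type and assume that $\phi$ is locally Lipschitz.

The second one is the doubling of the space variables. It allows every continuous $\phi$, but it relies on the invariance of the principal part under translations; see \cite{Ca,CW} and the survey \cite{AI}.

This leaves the case where $A$ is only measurable and $\phi$ is less regular than $C^{0,1/2}$. Counterexamples have long been known when $\lambda=0$, already in dimension one \cite{CC,CM}; see also \cite{Zh} for more general operators. For \eqref{E} with $\lambda>0$, and for \eqref{P}, we know of neither a proof of uniqueness nor a counterexample in this case.

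\medskip
\noindent{\bf A non-uniqueness result}

Our main result answers the question in the negative, for the model nonlinearity itself.

\begin{theorem}[{\bf Non-uniqueness}]\label{main}
Let $N\ge2$, and let $\phi$ be given by \eqref{model} with $0<\gamma<1/2$. There exists a symmetric matrix $A$ satisfying \eqref{hA}, of class $C^\infty$ outside a compact set of measure zero, with the following properties.
\begin{itemize}
\item[(i)] For every $\lambda>0$ there exists $f\in C^0_c(\Omega)$ such that \eqref{E} has uncountably many weak solutions.
\item[(ii)] There exist $f\in C^\infty_c(\Omega)$ and $u_0\in H^1_0(\Omega)\cap C^0_c(\Omega)$ such that \eqref{P} has uncountably many weak solutions, one of which is stationary.
\end{itemize}
\end{theorem}

Both restrictions on $N$ and $\gamma$ are needed in (i). Together with Propositions \ref{contr} and \ref{dim1}, the theorem shows that {\it in the model case, problem \eqref{E} has at most one solution for all $A$ and $f$ if and only if $N=1$ or $\gamma\ge1/2$}. When $N\ge2$, the same holds for \eqref{P} if and only if $\gamma\ge1/2$.

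\medskip
\noindent{\bf An idea from dimension one}

In \cite{GMMP} (see also \cite{GMMP2}), Giachetti, Mart\'inez-Aparicio, Murat and Petitta study the equation $-(au')'=-\phi(u)'-g'$ on an interval, when $\phi(0)=+\infty$. They rewrite it as $au'=\phi(u)+g+c$, and they solve this ODE for each value of the constant flux $c$. Normally the boundary conditions select one value of $c$. Under their hypotheses, the singularity of $\phi$ makes them hold for a half-line of values of $c$ as soon as they hold for one \cite[Theorem 6.1]{GMMP}.

We use the same mechanism, although our $\phi$ is continuous. The singularity comes from the geometry. Let $\Gamma$ be a von Koch curve of dimension $1/(1-\gamma)$. We choose coordinates $(y,\eta)$ in which $\Gamma=\{\eta=0\}$ and which multiply lengths by $|\eta|^{-\gamma}$. In these coordinates $\phi(u)$ acquires a factor of order $|\eta|^{-\gamma}$. We solve the equation on each side of $\Gamma$ with a prescribed flux, and we show that the solution vanishes on $\Gamma$ {\it for a whole interval of values of the flux}. For each of these values the two halves fit together.

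Here is a formal explanation, which is not used in the proofs. We make the coordinates oscillate rapidly in $y$. After averaging in $y$, the equation becomes an ODE of the type
\begin{equation}\label{formal}
\Big(1-\vartheta+\vartheta\Big|\frac\eta u\Big|^{2-2\gamma}\Big)\frac{du}{d\eta}=\text{constant},
\end{equation}
where $\vartheta<1$ can be taken close to $1$. The functions $u=s\eta$ solve \eqref{formal}, and their flux is $(1-\vartheta)s+\vartheta s^{2\gamma-1}$. This flux is {\it decreasing} at $s=1$ if $2(1-\gamma)\vartheta>1$, which can be arranged exactly when $\gamma<1/2$. Steeper solutions then carry a smaller flux, and this is incompatible with the $L^1$ contraction principle.

\medskip
\noindent{\bf An alternative}

In Section \ref{S3} we prove that either $L$ satisfies the inequality on which $L^1$ contraction rests, or \eqref{E} and \eqref{P} have uncountably many solutions for suitable data. The passage from two solutions of \eqref{E} to uncountably many uses another device of \cite[Proposition 8.1]{GMMP}: every solution also solves the regularized problems if the source term is slightly modified.

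\medskip
\noindent{\bf An associated problem on a cylinder}

The coordinates are constructed in Section \ref{S4}. In Section \ref{S5} we solve the problem with prescribed flux. The main step is an a priori estimate which is uniform up to $\Gamma$ (Proposition \ref{apriori}). Theorem \ref{main} is proved in Section \ref{S6}.

\medskip
\noindent{\bf Concluding remarks and comments}

Several other tools are borrowed. Moving an elliptic operator to a snowflake by a quasiconformal map is a known construction, described for instance in \cite{DM}. The additional diffusion in \eqref{formal} is Taylor's dispersion \cite{Ta}. We compute it as one computes the $H$-limit of a laminate \cite{MT}, inside a compactness argument in the spirit of \cite{AL}.

Our matrix $A$ is anisotropic and is not continuous. We do not know whether a counterexample exists with a scalar matrix or with a continuous one.

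\medskip
\noindent{\bf Notation}

We set $T_\delta(s)=\max(-\delta,\min(s,\delta))$, $\sign0=0$ and $\T_\ell=\R/\ell\mathbb Z$. For a function of $(y,\eta)$ we write $\nabla^\perp=(-\partial_\eta,\partial_y)$, and $e_y,e_\eta$ are the coordinate vectors. We write $P\approx Q$ when $P/Q$ lies between two positive constants. The unit sphere of $\R^{N-1}$ is $\mathbb S^{N-2}$, and $\mathbb S^0$ carries the counting measure.

\section{Two cases of uniqueness}\label{S2}

In this section we assume \eqref{hA} and \eqref{hphi}. The arguments are known. We give them because they are short and because they show that Theorem \ref{main} is sharp.

\subsection{The cancellation property}

\begin{lemma}\label{cancel}
If $z\in H^1_0(\Omega)$ and if $G$ is Lipschitz and piecewise $C^1$, then $\int_\Omega\phi(z)\cdot\nabla G(z)=0$.
\end{lemma}

\begin{proof}[\bf Proof]
The integrand is $\dive\Psi(z)$, where $\Psi(s)=\int_0^s\phi\,G'$, and $\Psi(z)\in W^{1,1}_0(\Omega)^N$.
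\end{proof}

\begin{remark}
Assume that $f$ and $u_0$ are bounded. Testing with the part of $u$ which exceeds a level, and using Lemma \ref{cancel}, one obtains $|u|\le\|f\|_\infty/\lambda$ for \eqref{E} and $|u(t)|\le\|u_0\|_\infty+t\|f\|_\infty$ for \eqref{P}. The solutions in Theorem \ref{main} are therefore bounded (locally in time). In particular they are renormalized solutions, and that notion does not restore uniqueness.\qed
\end{remark}

\subsection{The exponent $1/2$, and dimension one}

\begin{proposition}[{\bf Contraction}]\label{contr}
Assume that $|\phi(s)-\phi(s')|^2\le C|s-s'|$ when $|s-s'|\le1$. Let $w$ be the difference of two weak solutions with source terms $f_1$ and $f_0$, in this order. Then one has, for \eqref{E} and \eqref{P} respectively,
\begin{gather}
\lambda\|w\|_{L^1}\le\int_\Omega(f_1-f_0)\sign w,\label{cE}\\
\|w(t)\|_{L^1}\le\|w(0)\|_{L^1}+\int_0^t\!\!\int_\Omega(f_1-f_0)\sign w.\label{cP}
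\end{gather}
This remains true if the same term $-\dive g$, with $g\in L^2(\Omega)^N$, is added to both sources.
\end{proposition}

\begin{proof}[\bf Proof]
Let $\Phi$ be the difference of the values of $\phi$ at the two solutions. Use $T_\delta(w)/\delta$ as test function. By Young's inequality,
\[
\frac1\delta\int_\Omega(A\nabla w-\Phi)\cdot\nabla T_\delta(w)\ge-\frac1{4\alpha\delta}\int_{\{0<|w|<\delta\}}|\Phi|^2\ge-\frac C{4\alpha}\,|\{0<|w|<\delta\}|.
\]
The right-hand side tends to $0$ with $\delta$, and the other terms converge to those of \eqref{cE} and \eqref{cP}.
\end{proof}

\begin{proposition}[{\bf Dimension one}]\label{dim1}
If $N=1$, problem \eqref{E} has at most one weak solution.
\end{proposition}

\begin{proof}[\bf Proof]
We argue as for the ``forbidden region'' of \cite{GMMP}. With $w$ and $\Phi$ as above and $f_1=f_0$, the flux $B=Aw'-\Phi$ satisfies $B'=\lambda w$. Let $(x_1,x_2)$ be a component of $\{w>0\}$. The functions $B$ and $\Phi$ are continuous on $[x_1,x_2]$, and $w=\Phi=0$ at both ends. If $B(x_1)<0$, then $w'<0$ on the right of $x_1$, which is impossible. Thus $B(x_1)\ge0$, and similarly $B(x_2)\le0$. This contradicts $B'>0$. Hence $w\le0$, and $w=0$ by symmetry.
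\end{proof}

\section{Approximation, a priori estimates, and an alternative}\label{S3}

In this section we assume \eqref{hA} and \eqref{hphi}. We also assume that there are Lipschitz functions $\phi_n$ which converge to $\phi$ uniformly on $\R$. This is true in the model case.

\subsection{The approximating problems}\label{approx}

For $g\in L^2(\Omega)^N$, consider
\begin{equation}\label{En}
u\in H^1_0(\Omega),\qquad\lambda u-\dive(A\nabla u)=-\dive\phi_n(u)+f-\dive g.
\end{equation}
By Lemma \ref{cancel}, $\|u\|_{H^1_0}\le C(\|f\|_{L^2}+\|g\|_{L^2})$ with $C$ independent of $\phi_n$. The Leray--Schauder theorem then provides a solution, which is unique by Proposition \ref{contr}. By compactness and uniqueness, it depends continuously on $g$ in $L^2$. If $g=g_n\to0$ in $L^2$, a subsequence of the solutions converges, weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$, to a weak solution of \eqref{E}.

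Similarly, problem \eqref{P} with $\phi_n$ in place of $\phi$ is a Lipschitz perturbation of a linear problem and has a unique solution $u_n$. By Lemma \ref{cancel}, $u_n$ is bounded in $L^2(0,T;H^1_0(\Omega))$, and then $\partial_tu_n$ is bounded in $L^2(0,T;H^{-1}(\Omega))$. By the Aubin--Lions lemma, a subsequence converges in $L^2((0,T)\times\Omega)$, for every $T$, to a weak solution of \eqref{P}.

\subsection{An alternative}

\begin{theorem}[{\bf Alternative}]\label{alt}
Let $U_0,U_1\in H^1_0(\Omega)$ be such that $LU_0,LU_1\in L^2(\Omega)$ and
\begin{equation}\label{coinc}
LU_1=LU_0\quad\text{a.e. on }\{U_1=U_0\}.
\end{equation}
Set $I=\int_\Omega(LU_1-LU_0)\sign(U_1-U_0)$. Then either $I\ge0$, or both of the following hold.
\begin{itemize}
\item[(i)] For every $\lambda>0$ there is $i\in\{0,1\}$ such that \eqref{E} with $f=\lambda U_i+LU_i$ has uncountably many weak solutions.
\item[(ii)] There is $i\in\{0,1\}$ such that \eqref{P} with $f=LU_i$ and $u_0=U_i$ has uncountably many weak solutions.
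\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof]
Assume that $I<0$, and set $W=U_1-U_0$.

\smallskip\noindent{\bf Step 1: Two solutions of \eqref{E}.}
Let $f_i=\lambda U_i+LU_i$. Suppose that for $i=0$ and $i=1$ the function $U_i$ is the only solution with source $f_i$. Let $w_n$ be the difference of the solutions of \eqref{En} for $f_1$ and $f_0$, with $g=0$. Along a subsequence, $w_n\to W$ in $L^2$ and a.e. Hence $\sign w_n\to\sign W$ a.e. on $\{W\ne0\}$, while $f_1=f_0$ a.e. on $\{W=0\}$ by \eqref{coinc}. Passing to the limit in \eqref{cE} gives $\lambda\|W\|_{L^1}\le\lambda\|W\|_{L^1}+I$, a contradiction.

\smallskip\noindent{\bf Step 2: Uncountably many solutions of \eqref{E}.}
Let $v_0\ne v_1$ be two solutions for the same $f$. For $s\in[0,1]$, let $v_n^s$ solve \eqref{En} with
\[
g=g_n^s=(1-s)\big(\phi(v_0)-\phi_n(v_0)\big)+s\big(\phi(v_1)-\phi_n(v_1)\big).
\]
Then $v^0_n=v_0$ and $v^1_n=v_1$, and $g^s_n\to0$ uniformly. Let $0<d<\|v_1-v_0\|_{L^2}$. By continuity there is $s_n$ such that $\|v_n^{s_n}-v_0\|_{L^2}=d$. A cluster point of $v^{s_n}_n$ solves \eqref{E} and lies at distance $d$ from $v_0$. This proves (i).

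\smallskip\noindent{\bf Step 3: The parabolic problem.}
Approximate the two problems in (ii) as in Subsection \ref{approx}, along a common convergent subsequence. If both limits were stationary, they would be $U_0$ and $U_1$. As in Step 1, \eqref{cP} would then give $\|W\|_{L^1}\le\|W\|_{L^1}+tI$ for a.e. $t>0$. One of the two problems has therefore a non-stationary solution $u$. Since $U_i$ is a stationary solution, $t\mapsto u((t-t_0)^+)$ is a solution for every $t_0\ge0$. These solutions leave $U_i$ at different times, so they are distinct.
\end{proof}

It remains to construct $A$, $U_0$ and $U_1$ such that $I<0$.

\section{A change of variables near a von Koch curve}\label{S4}

From now on $\varphi$ is given by \eqref{model} with $0<\gamma<1/2$. For $s\neq0$ one has
\begin{equation}\label{homog}
s\varphi'(s)=\gamma\varphi(s),\qquad s\varphi''(s)=-(1-\gamma)\varphi'(s).
\end{equation}
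We fix $\kappa\in(0,1)$ and a smooth $1$-periodic function $\theta$ such that
\begin{equation}\label{kappa}
\beta_0:=2(1-\gamma)\kappa^3>1,\qquad|\theta|\le1,\qquad\int_0^1\theta=0,\qquad\int_0^1\theta^2=\kappa.
\end{equation}

\begin{proposition}[{\bf The coordinates}]\label{coord}
Let $D\subset\R^2$ be an open disc. There exist $\sigma,C>0$ and smooth functions $K$ and $\mu$ of $(\xi,\eta)\in\T_1\times\{0<|\eta|\le1\}$ with the following properties. Setting $k=\varphi(\eta)\partial_\eta K$, one has
\begin{gather}
|\eta|^\gamma|\nabla K|+|\eta|\,|\nabla k|+|\eta|\,|\nabla\mu|\le C,\qquad0\le\mu\le1,\label{bK}\\
\mu=0\text{ near }|\eta|=2^{-j},\qquad\int_{2^{-j-1}}^{2^{-j}}\mu(\xi,\pm t)^2\,\frac{dt}t\ge\kappa\log2\qquad\forall\xi\in\T_1,\ \forall j\ge0.\label{bmu}
\end{gather}
For an integer $\ell\ge1$ and $y\in\T_\ell$, set $K_\ell(y,\eta)=K(y/\ell,\eta)$, define $k_\ell$ and $\mu_\ell$ in the same way, and let
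\begin{equation}\label{hH}
h=\sigma\mu_\ell(y,\eta)\,\theta(2^j\ell y)\quad\text{for }2^{-j-1}\le|\eta|\le2^{-j},\qquad H=K_\ell+\frac h{\varphi'(\eta)}.
\end{equation}
Then there exists a continuous injective map $F:\T_\ell\times[-1,1]\to D$ whose first component is $H$. For $\eta\ne0$ it is smooth and satisfies
\begin{equation}\label{bF}
\det DF>0,\qquad C_\ell^{-1}|\eta|^{-\gamma}|\zeta|\le|DF\zeta|\le C_\ell|\eta|^{-\gamma}|\zeta|\quad\forall\zeta\in\R^2.
\end{equation}
The curve $\Gamma=F(\T_\ell\times\{0\})$ has measure zero.
\end{proposition}

The proof relies on the following lemma, which is a combination of classical results.

\begin{lemma}\label{koch}
There exists a continuous injective map $F_0:\T_1\times[-2,2]\to D$ such that $F_0(\T_1\times\{0\})$ has measure zero, and which for $\eta\ne0$ is smooth and satisfies
\[
\det DF_0>0,\qquad|DF_0\zeta|\approx|\eta|^{-\gamma}|\zeta|,\qquad|D^2F_0|\le C|\eta|^{-\gamma-1}.
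\]
\end{lemma}

\begin{proof}[\bf Proof]
We use three facts.

(a) Since $1/2<1-\gamma<1$, there is a map $\mathsf k$ from the unit circle into $\mathbb C$ such that $|\mathsf k(p)-\mathsf k(q)|\approx|p-q|^{1-\gamma}$. It is obtained by placing von Koch arcs of ratio $4^{\gamma-1}$ on the sides of a square, see \cite{As,Ro}.

(b) If a Jordan curve is a quasisymmetric image of the circle, the Riemann maps onto its two sides extend to quasiconformal maps of the sphere. Quasiconformal maps of the sphere are quasisymmetric for the chordal distance. A homeomorphism of the sphere which is quasiconformal outside a circle is quasiconformal. See \cite{Ah,AIM}.

(c) The barycentric extension of an orientation preserving quasisymmetric homeomorphism of the circle is a homeomorphism of the closed disc. In the open disc it is a smooth quasiconformal diffeomorphism, bi-Lipschitz for the hyperbolic metric. The extension commutes with the automorphisms of the disc, and it is continuous from the uniform topology to the local $C^\infty$ topology. See \cite{DE}.

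Let $\Gamma$ be the image of $\mathsf k$, which we orient positively. It has measure zero because $2(1-\gamma)>1$. Let $\mathsf g$ be a Riemann map onto the interior of $\Gamma$. By (b), $\mathsf g^{-1}\circ\mathsf k$ is quasisymmetric. Let $E$ be its barycentric extension. By (c),
\[
|DE(p)\zeta|\approx\frac{1-|E(p)|}{1-|p|}\,|\zeta|,\qquad|D^2E(p)|\le C\,\frac{1-|E(p)|}{(1-|p|)^2}.
\]
For the second bound, move $p$ and $E(p)$ to $0$ by automorphisms. The quasiconformal self-maps of the disc which fix $0$ and have a given dilatation bound form a compact family, so the continuity in (c) bounds the second derivatives at $0$. By Koebe's distortion theorem, $\mathcal G=\mathsf g\circ E$ satisfies
\begin{equation}\label{koebe}
|D\mathcal G(p)\zeta|\approx\frac{\dist(\mathcal G(p),\Gamma)}{\big|1-|p|\big|}\,|\zeta|,\qquad|D^2\mathcal G(p)|\le C\,\frac{\dist(\mathcal G(p),\Gamma)}{(1-|p|)^2}.
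\end{equation}

After inversions, the same construction applies to the exterior of $\Gamma$. We obtain a quasiconformal map $\mathcal G$ of the sphere which extends $\mathsf k$ and satisfies \eqref{koebe} near the circle. Let $p^*=p/|p|$, and let $q$ be a point of the circle with $|q-p^*|=|p-p^*|$. Quasisymmetry gives, near the circle,
\[
\dist(\mathcal G(p),\Gamma)\approx|\mathcal G(p)-\mathcal G(p^*)|\approx|\mathsf k(q)-\mathsf k(p^*)|\approx\big|1-|p|\big|^{1-\gamma}.
\]
We take $F_0(\xi,\eta)=\mathcal G(e^{2\pi i\xi-\varepsilon\eta})$ with $\varepsilon>0$ small, and we compose with a dilation and a translation to bring the image into $D$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{coord}]
\noindent{\bf Step 1: Definition of $K$ and $\mu$.}
For $\nu\ge1$, let
\[
F_1(\xi,\eta)=F_0\big(\xi+\nu^{-1}\eta\sin(\nu\log|\eta|),\,\eta\big).
\]
This map has the properties of Lemma \ref{koch}, with constants depending on $\nu$. Let $K$ and $K_0$ be the first components of $F_1$ and $F_0$. Let $(p_1,p_2)$ be the value of $\varphi(\eta)\nabla K_0$ at the shifted point. Then $|p|\approx1$ and $|\partial_\eta p|\le C/|\eta|$, uniformly in $\nu$. Fix $\xi$. On an interval where $\nu\log|\eta|$ runs over one period, one has
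\[
k=p_2^*+p_1^*\cos(\nu\log|\eta|)+O(1/\nu),
\]
where $p^*$ is a constant vector with $|p^*|\approx1$.

The proportion of the $t\in[0,2\pi]$ such that $|p_2^*+p_1^*\cos t|\le3\tau$ tends to $0$ with $\tau$, uniformly in $p^*$. We fix $\tau>0$ so that it is at most $(1-\kappa)/2$. We then fix $\nu$ to be a multiple of $2\pi/\log2$, so large that the term $O(1/\nu)$ is at most $\tau$. On each dyadic interval, the set where $|k|\le2\tau$ has then proportion at most $(1-\kappa)/2$ for the measure $d\eta/|\eta|$.

Set $\mu=\mu_1(\log_2|\eta|)\,\mu_2(k)$, where $\mu_1$ and $\mu_2$ are smooth with values in $[0,1]$. The function $\mu_1$ is $1$-periodic, vanishes near the integers, and equals $1$ outside a set of proportion $(1-\kappa)/2$. The function $\mu_2$ vanishes on $[-\tau,\tau]$ and equals $1$ outside $[-2\tau,2\tau]$. Then \eqref{bK} and \eqref{bmu} hold.

\smallskip\noindent{\bf Step 2: Definition of $F$.}
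We look for $Y=\eta(1+d(y,\eta))$ such that $K_\ell(y,Y)=H(y,\eta)$. By \eqref{homog}, this equation reads
\begin{equation}\label{impl}
\int_0^d(1+t)^{-\gamma}\,k_\ell(y,\eta(1+t))\,dt=\frac h\gamma.
\end{equation}
Since $|\partial_\eta k|\le C/|\eta|$, there is $d_0>0$ such that the integrand has modulus at least $\tau/4$ whenever $|k_\ell(y,\eta)|>\tau/2$ and $|t|\le d_0$. If $\sigma$ is small, \eqref{impl} has therefore a unique solution with $|d|\le d_0$ on the open set $\{|k_\ell|>\tau/2\}$. It is smooth, it satisfies $|d|\le C\sigma$, and it vanishes where $h=0$. Since $h=0$ on $\{|k_\ell|\le\tau\}$, we can extend $d$ smoothly by zero.

We differentiate the relation $K_\ell(y,Y)=H$, and use
\[
|\partial_\eta(h/\varphi')|\le C\sigma|\eta|^{-\gamma},\qquad|\partial_yH|\le C\ell|\eta|^{-\gamma}.
\]
This gives $|\partial_\eta Y-1|\le C\sigma$ and $|\partial_yY|\le C\ell$. We fix $\sigma$, independently of $\ell$, so that $C\sigma\le1/2$. As $Y=\eta$ near $|\eta|=2^{-j}$, the map $(y,\eta)\mapsto(y,Y)$ is a bi-Lipschitz homeomorphism which preserves the orientation and each dyadic layer. The map $F(y,\eta)=F_1(y/\ell,Y(y,\eta))$ has all the required properties.
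\end{proof}

\section{Studying an associated problem on a cylinder}\label{S5}

Let $Q=\T_\ell\times(-1,1)$ and $Q^\pm=Q\cap\{\pm\eta>0\}$. In the coordinates of Proposition \ref{coord}, the flux $A\nabla u-\phi(u)$ will take the form
\[
J[u]=M\nabla u-\varphi(u)\nabla^\perp H,
\]
where we are free to choose the symmetric coercive matrix $M$.

\subsection{Choice of the matrix and a first solution}

We choose $M$ so that $u=\eta$ is a solution. Let
\[
\Theta(y,\eta)=\int_{\eta/\ell}^\eta k_\ell(y,t)\,dt,\qquad M=\begin{pmatrix}a&m\\m&b\end{pmatrix},
\]
where
\[
a=\frac{\sigma^2}\kappa,\qquad m=h-\frac1\ell\,k_\ell\Big(y,\frac\eta\ell\Big),\qquad b=1+\varphi(\eta)\,\partial_yK_\ell-\partial_y\Theta.
\]
By \eqref{bK}, $|\partial_y\Theta|\le C\ell^{-1}\log\ell$, and
\begin{equation}\label{small}
|m-h|+|b-1|+|\varphi(\eta)\,\partial_yK_\ell|\le C\,\frac{1+\log\ell}\ell.
\end{equation}
Since $h^2\le\sigma^2<a$, the matrix $M$ is bounded and coercive, uniformly for $\ell$ large. It is smooth for $\eta\ne0$.

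By \eqref{homog}, $\varphi(\eta)\nabla^\perp(h/\varphi')=\nabla^\perp(\eta h/\gamma)+he_y$. Moreover $m-h+k_\ell=\partial_\eta\Theta$. Therefore
\[
J[\eta]=e_\eta-\nabla^\perp\big(\Theta+\eta h/\gamma\big).
\]
The function $\Theta+\eta h/\gamma$ is Lipschitz on $Q$ and vanishes for $\eta=0$, so that
\begin{equation}\label{first}
\dive J[\eta]=0\quad\text{in }\mathcal D'(Q).
\end{equation}

The main result of this section is the following one.

\begin{theorem}[{\bf Solutions parametrized by the flux}]\label{family}
If $\ell$ is large enough, there exists $c^*>0$ with the following property. For every $c\in(0,c^*]$ there exists $w_c\in H^1_0(Q)$, smooth for $0<|\eta|<1$, such that
\begin{equation}\label{sign}
0\le\frac{w_c}\eta\le\frac12,
\end{equation}
and such that, for every $z\in H^1(Q^\pm)$ which vanishes on $|\eta|=1$,
\begin{equation}\label{flux}
\int_{Q^\pm}\big(J[\eta+w_c]-J[\eta]+c\,e_\eta\big)\cdot\nabla z=0.
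\end{equation}
In particular $\dive J[\eta+w_c]=0$ in $\mathcal D'(Q)$.
\end{theorem}

\begin{remark}
The test functions in \eqref{flux} need not vanish on $\eta=0$, so \eqref{flux} prescribes the flux on this circle. The Dirichlet condition $w_c=0$ on $\eta=0$ is not imposed. It is a consequence of the singular coefficients, and it holds for all the values of $c$.\qed
\end{remark}

\subsection{An a priori estimate for the linearized problem}

For $n\ge1$, let $Q_n$ be one of the two sets $Q^\pm\cap\{|\eta|>2^{-n}\}$. Let $V_n$ be the space of the functions of $H^1(Q_n)$ which vanish on $|\eta|=1$. Given $R\in L^\infty(Q_n)^2$, consider the problem
\begin{equation}\label{lin}
w\in V_n,\qquad\int_{Q_n}\big(M\nabla w-\varphi'(\eta)\,w\,\nabla^\perp H\big)\cdot\nabla z=\int_{Q_n}R\cdot\nabla z\quad\forall z\in V_n.
\end{equation}

\begin{proposition}[{\bf A priori estimate}]\label{apriori}
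There exist $\ell_0$ and $C_0$ such that, for every $\ell\ge\ell_0$, every $n$ and every $R$, problem \eqref{lin} has a unique solution, and
\begin{equation}\label{est}
\|w/\eta\|_{L^\infty(Q_n)}\le C_0\|R\|_{L^\infty(Q_n)}.
\end{equation}
\end{proposition}

The proof will use the following lemma.

\begin{lemma}[{\bf A Liouville property}]\label{liou}
Let $0\le\eta_-<1\le\eta_+\le+\infty$ and $a>0$. Let $\beta$ and $p$ be bounded and locally Lipschitz functions on $(\eta_-,\eta_+)$, and set $\rho(\eta)=\exp\int_1^\eta\beta(t)\,dt/t$. Let $w$ be of class $H^1$ on the bounded subsets of $\R\times(\eta_-,\eta_+)$, with $|w|\le\eta$ and
\begin{equation}\label{limit}
\int\Big(a\,\partial_yw+p\,\frac w\eta\Big)\partial_yz+\Big(\partial_\eta w-\beta\,\frac w\eta\Big)\partial_\eta z=0\qquad\forall z\in C^\infty_c(\R\times[\eta_-,\eta_+)).
\end{equation}
If $\eta_+<+\infty$, assume that $w=0$ on $\eta=\eta_+$. If $\eta_+=+\infty$, assume that $\rho(\eta)/\eta\to+\infty$ as $\eta\to+\infty$. Then $w=0$.
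\end{lemma}

\begin{proof}[\bf Proof]
The coefficients do not depend on $y$. After a convolution in $y$, we may therefore assume that $w$ is smooth in $y$, with $|\partial_yw|+|\partial_y^2w|\le C\eta$. Let $Z=w/\rho$. The test functions in \eqref{limit} need not vanish on $\eta=\eta_-$, so that
\[
\rho\,\partial_\eta Z=\partial_\eta w-\beta\,\frac w\eta=-\int_{\eta_-}^\eta\Big(a\,\partial_y^2w+\frac pt\,\partial_yw\Big)dt.
\]
It follows that
\begin{equation}\label{slope}
|\rho\,\partial_\eta Z|\le C(1+\eta)(\eta-\eta_-),
\end{equation}
and that $Z$ is a classical solution of
\[
\mathcal LZ:=\partial_\eta(\rho\,\partial_\eta Z)+\rho\Big(a\,\partial_y^2Z+\frac p\eta\,\partial_yZ\Big)=0.
\]
Moreover $\sup_y|Z|\to0$ as $\eta\to\eta_+$. This follows from \eqref{slope} if $\eta_+$ is finite, and from $|Z|\le\eta/\rho$ otherwise.

Let $r(\eta)=\int_1^\eta dt/\rho(t)$, so that $\mathcal Lr=0$ and $\mathcal L(r^2)=2/\rho$. In a strip $\eta_1\le\eta\le\eta_2$ with $\eta_-<\eta_1<\eta_2<\eta_+$, the function $\sqrt{1+y^2}-Cr^2$ is a strict supersolution for $C$ large. The maximum principle thus holds for bounded solutions in such a strip. Comparing $Z$ with the affine functions of $r$, we see that $Z^*(\eta)=\sup_yZ(y,\eta)$ is a convex function of $r$.

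By \eqref{slope}, the slope of this convex function tends to $0$ as $\eta\to\eta_-$. Hence $Z^*$ is non-decreasing. Since it tends to $0$ as $\eta\to\eta_+$, we get $Z\le0$. The same argument applies to $-Z$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{apriori}]
By the Fredholm alternative, it is enough to prove \eqref{est} for every solution of \eqref{lin}.

\smallskip\noindent{\bf Step 1: Another form of the equation.}
Since $h$ vanishes near $\partial Q_n$, one has $\int_{Q_n}\nabla^\perp(hw)\cdot\nabla z=0$. Write $hw$ as the product of $h/\varphi'$ and $\varphi'w$, and use \eqref{homog} and \eqref{hH}. Then \eqref{lin} becomes $\int(\cB-R)\cdot\nabla z=0$, where $\cB=(\cB_1,\cB_2)$ is given by
\begin{equation}\label{B}
\begin{aligned}
\cB_1&=a\,\partial_yw+(m-h)\,\partial_\eta w+\big((1-\gamma)h+\gamma k_\ell\big)\frac w\eta,\\
\cB_2&=(m+h)\,\partial_yw+b\,\partial_\eta w-\gamma\,\varphi(\eta)\,\partial_yK_\ell\,\frac w\eta.
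\end{aligned}
\end{equation}
All the coefficients of $\nabla w$ and of $w/\eta$ are bounded independently of $\ell$, and the symmetric part of the principal matrix is $M$. The change $\eta\mapsto-\eta$ preserves this form and changes the signs of $h$, $m$ and $k_\ell$. We may therefore assume that $Q_n\subset Q^+$.

We will use the Caccioppoli and De Giorgi--Nash estimates \cite[Chapter 8]{GT}. They hold up to the boundary, by odd reflection at the top and by even reflection at the bottom. In particular $w$ is bounded.

\smallskip\noindent{\bf Step 2: Rescaling.}
Assume that the result is false. Then there are $\ell_i\to+\infty$, $n_i$, $w_i$ and $R_i$ such that $\sup|w_i/\eta|=1$ and $\|R_i\|_{L^\infty}\to0$. Choose a point $(y_i,\eta_i)$ where $|w_i|\ge\eta_i/2$, and $j_i\in\{0,\dots,n_i-1\}$ such that $2^{-j_i-1}\le\eta_i\le2^{-j_i}$. Replace $w_i$ by
\[
2^{j_i}w_i(y_i+2^{-j_i}y,\,2^{-j_i}\eta),
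\]
regarded as a function on $\R\times(2^{j_i-n_i},2^{j_i})$. This preserves the form \eqref{B} and the bound $|w_i|\le\eta$. The period in $y$ tends to $+\infty$. We denote by $\mu_i,k_i,h_i,\cB^i$ the rescaled quantities.

Along a subsequence, $2^{j_i-n_i}$ is constant or tends to $0$, and $2^{j_i}$ is constant or tends to $+\infty$. Let $\eta_-$ and $\eta_+$ be their limits. By \eqref{bK}, the derivatives of $\mu_i$ and $k_i$ are $O(1/\eta)$ in $\eta$ and $O(1/(\ell_i\eta))$ in $y$. Hence, along a further subsequence, $\mu_i\to\bar\mu(\eta)$ and $k_i\to\bar k(\eta)$ locally uniformly, and $\bar\mu$ satisfies the integral bound in \eqref{bmu} on every dyadic interval contained in $[\eta_-,\eta_+]$.

In each layer $2^{-j-1}<\eta<2^{-j}$, $j\in\mathbb Z$, one has $h_i=\sigma\mu_i\theta_i$, where $\theta_i$ is a translate of $\theta(2^j\ell_iy)$. By \eqref{kappa},
\begin{equation}\label{weak}
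h_i\rightharpoonup0,\qquad h_i^2\rightharpoonup\sigma^2\kappa\bar\mu^2\qquad\text{weakly-$*$ in }L^\infty.
\end{equation}

Since $|w_i/\eta|\le1$, the functions $w_i$ are uniformly H\"older continuous on bounded sets away from $\eta=0$, up to the boundary. They converge there uniformly, along a subsequence, to a function $w$ such that $|w|\le\eta$. One has $w\ne0$, and $w=0$ on $\eta=\eta_+$ if $\eta_+$ is finite. By Caccioppoli's inequality, the mean value of $|\nabla w_i|^2$ on a square of side comparable to $\eta$ is bounded uniformly. Thus $\nabla w_i$ and $\cB^i$, extended by zero, are bounded in $L^2$ on bounded sets, including those which reach $\eta=0$.

\smallskip\noindent{\bf Step 3: Passage to the limit.}
By \eqref{small} and \eqref{weak},
\[
\cB^i_1\rightharpoonup a\,\partial_yw+\gamma\bar k\,\frac w\eta,\qquad\cB^i_2=2h_i\,\partial_yw_i+\partial_\eta w_i+o(1),
\]
where $o(1)$ tends to $0$ in $L^2_{\rm loc}$. It remains to identify the weak limit of $h_i\,\partial_yw_i$.

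Let $\zeta$ be a smooth function with compact support in an open layer. Since $\theta$ has mean zero, $\theta_i$ has a primitive $\Xi_i(y)$ which tends to $0$ uniformly. The test function $z=\Xi_i\zeta$ gives
\[
\int\theta_i\,\cB^i_1\,\zeta=-\int\Xi_i\,\cB^i\cdot\nabla\zeta+\int R_i\cdot\nabla z\longrightarrow0.
\]
Hence $h_i\cB^i_1\rightharpoonup0$. We multiply the first line of \eqref{B} by $h_i$, and use \eqref{small}, \eqref{weak} and the uniform convergence of $w_i$ and $k_i$. This gives
\[
a\,h_i\,\partial_yw_i\rightharpoonup-(1-\gamma)\sigma^2\kappa\bar\mu^2\,\frac w\eta.
\]
Since $a=\sigma^2/\kappa$, we conclude that
\[
\cB_2^i\rightharpoonup\partial_\eta w-\beta\,\frac w\eta,\qquad\text{where }\beta=2(1-\gamma)\kappa^2\bar\mu^2.
\]

Therefore $w$ satisfies \eqref{limit} with $p=\gamma\bar k$. By \eqref{kappa} and \eqref{bmu}, the integral of $\beta(t)/t$ on each dyadic interval is at least $\beta_0\log2$. If $\eta_+=+\infty$, this gives $\rho(\eta)\ge(\eta/2)^{\beta_0}$ for $\eta\ge1$, and $\beta_0>1$. Lemma \ref{liou} implies that $w=0$, a contradiction.
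\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[\bf Proof of Theorem \ref{family}]
We fix $\ell\ge\ell_0$. In this proof the constants may depend on $\ell$.

\smallskip\noindent{\bf Step 1: A solution on $Q_n$.}
For $\varepsilon\le1/2$ and $|w|\le\varepsilon|\eta|$, let
\[
\mathcal N(w)=\big(\varphi(\eta+w)-\varphi(\eta)-\varphi'(\eta)w\big)\nabla^\perp H.
\]
Since $|\nabla H|\le C|\eta|^{-\gamma}$ and $|\varphi''(s)|\le|s|^{\gamma-2}$, there is $C_1$ such that
\[
|\mathcal N(w)-\mathcal N(\tilde w)|\le C_1\varepsilon\,\frac{|w-\tilde w|}{|\eta|}.
\]
Fix $\varepsilon\le1/2$ such that $C_0C_1\varepsilon\le1/2$, and let $c^*=\varepsilon/(2C_0)$ and $0<c\le c^*$. Consider the map which sends $w$ to the solution of \eqref{lin} with $R=\mathcal N(w)-c\,e_\eta$. By \eqref{est}, it is a contraction of the set $\{|w|\le\varepsilon|\eta|\}$ for the norm $\|w/\eta\|_{L^\infty}$. Its fixed point $w_n\in V_n$ satisfies $|w_n|\le|\eta|/2$ and
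\begin{equation}\label{fluxn}
\int_{Q_n}\big(M\nabla w_n-(\varphi(\eta+w_n)-\varphi(\eta))\nabla^\perp H+c\,e_\eta\big)\cdot\nabla z=0\qquad\forall z\in V_n.
\end{equation}

\smallskip\noindent{\bf Step 2: The sign of $w_n$.}
We use the truncation argument of \cite{BGM}. Let $Q_n\subset Q^+$. Take $z=T_\delta(\min(w_n,0))$ in \eqref{fluxn}, and let $E_\delta=\{-\delta<w_n<0\}$. One has
\[
\int_{Q_n}c\,\partial_\eta z=-c\int_{\T_\ell}z(y,2^{-n})\,dy\ge0,
\]
and $|\varphi(\eta+w_n)-\varphi(\eta)|\,|\nabla H|\le C_n\delta$ on $E_\delta$. Therefore $\|\nabla z\|_{L^2}\le C_n\delta|E_\delta|^{1/2}$. By Poincar\'e's inequality, $|\{w_n\le-\delta\}|\le C_n|E_\delta|$. Letting $\delta\to0$ gives $w_n\ge0$. In the same way $w_n\le0$ when $Q_n\subset Q^-$.

\smallskip\noindent{\bf Step 3: Passage to the limit.}
The field $(\varphi(\eta+w_n)-\varphi(\eta))\nabla^\perp H$ is bounded independently of $n$. Taking $z=w_n$ in \eqref{fluxn}, we see that $\|\nabla w_n\|_{L^2(Q_n)}$ is bounded. A subsequence converges locally weakly in $H^1$, and a.e., to a function $w_c\in H^1(Q^\pm)$ which satisfies \eqref{sign} and \eqref{flux}. By \eqref{sign} its two traces on $\eta=0$ vanish, so that $w_c\in H^1_0(Q)$.

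For $0<|\eta|<1$, the coefficients are smooth and $\eta+w_c$ avoids the singular point of $\varphi$. Thus $w_c$ is smooth there by elliptic regularity. Finally, for $z\in C^\infty_c(Q)$, add the two identities \eqref{flux} and use \eqref{first} and $\int_Q\partial_\eta z=0$. This gives $\dive J[\eta+w_c]=0$ in $\mathcal D'(Q)$.
\end{proof}

\section{The non-uniqueness result}\label{S6}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\noindent{\bf Step 1: The matrix $A$.}
We may assume that $0\in\Omega$. Write $x=(x',x_N)$ and
\[
\pi(x)=\Big(\frac{|x'|^{N-1}}{N-1},\,x_N\Big).
\]
In the variables $X=\pi(x)$ and $\omega=x'/|x'|\in\mathbb S^{N-2}$ one has $dx=dX\,d\omega$. Choose a disc $D$ such that $\overline D\subset\{X_1>0\}$ and $\pi^{-1}(\overline D)\subset\Omega$. Let $\ell$, $F$, $M$ and $c=c^*$ be given by Proposition \ref{coord} and Theorem \ref{family}. The set $\Sigma=\pi^{-1}(\Gamma)$ is compact and has measure zero.

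On $F(Q)\setminus\Gamma$, let
\[
\hat A=\Big(\frac{DF\,M\,DF^T}{\det DF}\Big)\circ F^{-1}.
\]
By \eqref{bF}, this matrix is symmetric, smooth, bounded and coercive. Let $x\notin\Sigma$ be such that $\pi(x)\in F(Q)$. We define $A(x)$ as the identity on the orthogonal complement of the plane spanned by $(\omega,0)$ and $e_N$. In this plane, and in this basis, we set
\[
A(x)=\Lambda^{-1}\hat A(\pi(x))\,\Lambda^{-1},\qquad\Lambda=\begin{pmatrix}|x'|^{N-2}&0\\0&1\end{pmatrix}.
\]
We keep this definition where $|\eta|\le3/4$. By a convex combination in the region $3/4<|\eta|<1$, we join it smoothly to the identity matrix, which we use in the rest of $\Omega$. Then $A$ is symmetric, satisfies \eqref{hA}, and is smooth in $\Omega\setminus\Sigma$.

\smallskip\noindent{\bf Step 2: The change of variables.}
For a function $u$ on $Q$ supported in $\{|\eta|\le3/4\}$, let $u^\sharp=u\circ F^{-1}\circ\pi$, extended by zero to $\Omega$. Assume that $u\in H^1(Q)$ is continuous, is smooth for $\eta\neq0$, and vanishes on $\eta=0$. Then $u^\sharp\in C^0_c(\Omega)$ vanishes on $\Sigma$, and $\int_{\Omega\setminus\Sigma}|\nabla u^\sharp|^2<+\infty$ by \eqref{bF}. The functions $u^\sharp-T_\delta(u^\sharp)$ vanish near $\Sigma$, are bounded in $H^1_0(\Omega)$, and converge to $u^\sharp$ as $\delta\to0$. Hence $u^\sharp\in H^1_0(\Omega)$.

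For $z\in C^\infty_c(\Omega)$, let $z^\flat(y,\eta)$ be the integral of $z$ with respect to $\omega$ at the point $X=F(y,\eta)$. This function is continuous, and $|\nabla z^\flat|\le C|\eta|^{-\gamma}$. Since $\gamma<1/2$, it belongs to $H^1(Q)$. The first component of $F$ is $H$, so for every smooth function $\hat z(X)$ one has
\[
\nabla^\perp H\cdot\nabla(\hat z\circ F)=\det DF\ (\partial_{X_2}\hat z)\circ F.
\]
Changing variables outside the null set $\Sigma$, we obtain
\begin{equation}\label{transfer}
\int_\Omega\big(A\nabla u^\sharp-\phi(u^\sharp)\big)\cdot\nabla z\,dx=\int_QJ[u]\cdot\nabla z^\flat\,dy\,d\eta.
\end{equation}

\smallskip\noindent{\bf Step 3: The functions $U_0$ and $U_1$.}
Let $\chi(\eta)\ge0$ be equal to $1$ for $|\eta|\le1/2$ and to $0$ for $|\eta|\ge3/4$, and such that both $\chi$ and $\chi^\gamma$ are smooth. The usual cut-off function built from $e^{-1/t}$ has these properties. Set
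\[
v_0=\chi\eta,\qquad v_1=\chi(\eta+w_c),\qquad U_i=v_i^\sharp\in H^1_0(\Omega)\cap C^0_c(\Omega).
\]
Since $\varphi(\chi s)=\chi^\gamma\varphi(s)$, the functions $v_i$ and $\varphi(v_i)$ are smooth for $\eta\ne0$. By \eqref{first} and Theorem \ref{family}, the distribution $G_i=-\dive J[v_i]$ vanishes in $\{|\eta|<1/2\}$. It is thus a smooth function supported in $\{1/2\le|\eta|\le3/4\}$. By \eqref{transfer},
\[
LU_i=\big(G_i/\det DF\big)^\sharp\in C^\infty_c(\Omega).
\]
The derivatives of two smooth functions coincide a.e. on the set where the functions coincide. Applying this to $v_i$ and to $\varphi(v_i)$, we get $G_1=G_0$ a.e. on $\{v_1=v_0\}$. This proves \eqref{coinc}.

\smallskip\noindent{\bf Step 4: Computation of $I$.}
Let $\zeta(\eta)$ be smooth, equal to $1$ near $0$, and supported in $\{|\eta|<1/2\}$. Using \eqref{flux} with $z=\zeta$, we obtain
\begin{align*}
\int_{Q^\pm}(G_1-G_0)&=\int_{Q^\pm}(G_1-G_0)(1-\zeta)=-\int_{Q^\pm}\big(J[\eta+w_c]-J[\eta]\big)\cdot\nabla\zeta\\
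&=c\int_{Q^\pm}\partial_\eta\zeta=\mp\,c\,\ell.
\end{align*}
By \eqref{sign}, $v_1-v_0$ has the sign of $\eta$ wherever it does not vanish. Together with Step 3, this gives
\[
I=|\mathbb S^{N-2}|\int_Q(G_1-G_0)\sign\eta=-2c\,\ell\,|\mathbb S^{N-2}|<0.
\]

The second case of Theorem \ref{alt} therefore occurs. Since $\lambda U_i+LU_i\in C^0_c(\Omega)$, $LU_i\in C^\infty_c(\Omega)$ and $U_i\in H^1_0(\Omega)\cap C^0_c(\Omega)$, this proves (i) and (ii).
\end{proof}

\end{document}
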